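\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincoro}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\sP}{\mathsf P}\newcommand{\sE}{\mathsf E}\newcommand{\sV}{\mathsf V}
\newcommand{\ff}{\mathfrak f}\newcommand{\fL}{\mathfrak L}
\newcommand{\GFF}{\mathrm{GFF}}\newcommand{\Var}{\operatorname{Var}}
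\newcommand{\xor}{\mathbin{\triangle}}\newcommand{\one}{\mathbf 1}
\newcommand{\ind}{\mathbb I}\renewcommand{\d}{\,\mathrm d}

\title[Tilted SOS with a potential]{Tilted Solid-On-Solid with a potential:\\
the scaling limit via M\"obius inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laslier and Lubetzky proved that the low-temperature $(2+1)$D Solid-On-Solid
model on a slope, pinned to its closest monotone surface by a weak superlinear
potential, has an infinite-volume limit whose fluctuations scale to the Gaussian
free field. We give a short proof of this theorem. A M\"obius inversion shows
that the closest monotone surface is itself a weakly interacting lozenge tiling,
with an interaction that decays exponentially in the number of lozenges involved.
Convexity of the pressure then replaces the fixed slope by fixed lozenge weights.
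This is the setting of the renormalization analysis of Giuliani, Mastropietro and
Toninelli, of which only the conclusions are used.
\end{abstract}
\maketitle

\section{Introduction}

In the $(2+1)$D Solid-On-Solid (SOS) model, each site $x\in\Z^2$, identified with
the square $x+[0,1]^2$, carries an integer height $h(x)$. We also view $h$ as the
set of unit faces in $\R^3$ separating the cubes below its graph from those above
it. At inverse temperature $\beta$, its weight is $e^{-\beta|h|}$. The model is
placed on a slope $\theta=(\theta_1,\theta_2)$, with $\theta_1,\theta_2>0$, by
requiring that
\begin{equation}\label{eq:bc}
h(x+Ne_i)=h(x)-\lfloor\theta_iN\rfloor\qquad(i=1,2)\,.
\end{equation}
The surface is then invariant under the lattice $\Lambda_N$ generated by
$(N,0,-\lfloor\theta_1N\rfloor)$ and $(0,N,-\lfloor\theta_2N\rfloor)$, and faces
are counted modulo $\Lambda_N$. The ground states are the height functions that
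are non-increasing in both coordinates. They project to lozenge tilings, and we
call them \emph{tilings}.

With no slope, the surface is rough at small $\beta$ \cite{FS81} and rigid at
large $\beta$ \cite{BW82}. A slope is expected to destroy the rigidity. Sheffield
\cite{She05} confirmed this, without a rate, for irrational slopes. At
$\beta=\infty$ the fluctuations are given by the Gaussian free field (GFF)
\cite{Ken09,KOS06}, and Giuliani, Mastropietro and Toninelli \cite{GMT17,GMT20}
showed that this persists when the dimers interact weakly. The first scaling limit
for a tilted SOS model at large finite $\beta$ is due to Laslier and Lubetzky
\cite{LL24}, who considered the following model.

\begin{definition}\label{def:V}
Among the tilings $\psi$ that satisfy \eqref{eq:bc} and maximize $|h\cap\psi|$,
let $\varphi_h$ be the highest (it exists; see \S\ref{sec:setup}). Let $\ff\ge0$
be a translation-invariant function of sets of faces with $\ff(S)/|S|\to\infty$
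as $|S|\to\infty$. Set $\sV(h)=\sum_S\ff(S)$, where $S$ runs over the
\emph{edge-connected} components of $\varphi_h\setminus h$ (two faces being
adjacent when they share an edge). For $\lambda>0$, and $h$ satisfying
\eqref{eq:bc} and vanishing at the origin $o$, put
\begin{equation}\label{eq:model}
\P_N(h)\propto\exp\big[-\beta|h|-\lambda\sV(h)\big]\,.
\end{equation}
\end{definition}

The proof in \cite{LL24} couples $h$ to an auxiliary random tiling, whose law is
controlled through three Markov chains and an approximation algorithm for level
lines. It then extends the renormalization analysis in two ways: to interactions
that decay only in the radius of their support (an idea developed in
\cite{LL26a}), and to a fixed slope, by Fourier inversion over twisted boundary
conditions. In \cite{LL26b} the same authors treat SOS without a potential, and
the 3D Ising interface, by means of a stronger renormalization theorem that
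tolerates large interactions on rare patterns. Our aim is to prove the theorem of
\cite{LL24} with none of these tools.

\subsection{Main results}
Write $\langle g,f\rangle=\int_{\R^2}gf$, with SOS heights taken constant on unit
squares. Test functions $f$ are smooth and compactly supported, with $\int f=0$.
The GFF is the centered Gaussian process on test functions with covariance
$-\frac1{2\pi}\iint f_1(z)f_2(z')\log|z-z'|\d z\d z'$.

\begin{maintheorem}[{\cite[Thm.~1]{LL24}}]\label{thm:main}
Fix $\theta_1,\theta_2>0$, $\lambda>0$ and $\ff$ as in Definition~\ref{def:V}.
There is $\beta_0$ such that, for all $\beta>\beta_0$:
\begin{enumerate}[(a)]
\item As $N\to\infty$, the law of $\nabla h$ under $\P_N$ converges weakly to a
limit $\mu_\infty$.
\item There are $\sigma>0$ and an invertible linear map $\fL$ such that, under
$\mu_\infty$ and as processes indexed by test functions,
$h(n\,\cdot)-\E[h(n\,\cdot)]\to\sigma\,\GFF\circ\fL$ in law as $n\to\infty$.
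\end{enumerate}
\end{maintheorem}

\begin{maincoro}\label{cor:var}
Under $\mu_\infty$, one has $\Var(h(x)-h(o))\sim\frac{\sigma^2}{\pi}\log|x|$ as
$|x|\to\infty$.
\end{maincoro}

As in \cite{LL24} (see \S5.2 there), $\beta_0$ depends on $\ff$. The dependence is
explicit: for a constant $K=K(\theta)$, we may take $\beta_0=3KM$ whenever
$M\ge1$ and
\begin{equation}\label{eq:KM}
\lambda\ff(S)\ge K(|S|-M)\qquad\text{for all }S\,.
\end{equation}
Such an $M$ exists because $\ff$ is superlinear. For $\ff(S)=|S|^2$ this gives
$\beta_0=O(1+1/\lambda)$.

To state the input on dimers, put $\one=(1,1,1)$ and
\[
p=\frac{(\theta_1,\theta_2,1)}{1+\theta_1+\theta_2}\,,\qquad \ell(y)=p\cdot y\,,
\qquad \Upsilon y=\big(y_1-\ell(y),\,y_2-\ell(y)\big)\,.
\]
Then $\{\ell=0\}$ is the mean plane, $\Upsilon$ is a projection along $\one$, and
$\T=\Upsilon\Z^3$ is a linear image of the triangular lattice. A \emph{stepped
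surface} is the boundary of a nonempty proper set of cubes that is a down-set for
the coordinatewise order. The map $\Upsilon$ sends it homeomorphically onto
$\R^2$, and faces normal to $e_i$ become lozenges of type $i$. Each lozenge tiling
of $\T$ lifts to a unique stepped surface through the origin, and we define its
dimer height function $\xi$ by $\xi(\Upsilon y)=\ell(y)$ for $y$ in this lift. The
function $\xi$ is Lipschitz, $\xi(0)=0$, and for $z\in\T$,
\begin{equation}\label{eq:xi}
\xi(z+\Upsilon e_i)-\xi(z)=p_i-\ind\{\text{the edge $[z,z+\Upsilon e_i]$ is the
diagonal of a lozenge}\}\,.
\end{equation}

A set of closed faces or lozenges is \emph{connected} if its union is. A
\emph{pattern} is a finite nonempty connected subset of a tiling. An
\emph{interaction} is a translation-invariant real function $u$ on patterns, and
we write $\|u\|_\kappa=\sup_\gamma e^{\kappa|\gamma|}|u(\gamma)|$. For a tiling
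$\varphi$ of a torus, let $W_u(\varphi)=\sum_\gamma u(\gamma)$, summed over the
patterns of its periodic extension, modulo the periods. Let $\sP_{L,u}$ be the law
on all tilings of $\R^2/L\T$ with weights
\[
e^{W_u(\varphi)}\prod_{i=1}^3(\sin\pi p_i)^{n_i(\varphi)}\,,
\]
where $n_i$ counts the lozenges of type $i$.

\begin{maintheorem}[\cite{GMT17,GMT20}]\label{thm:gmt}
There is $\kappa=\kappa(\theta)$ such that, if $\|u\|_\kappa<1$, then:
\begin{enumerate}[(i)]
\item As $L\to\infty$ along even integers, $\sP_{L,u}$ converges weakly to a
translation-invariant law $\sP_u$. If $\|v\|_\kappa<\infty$, the probability of
each pattern under $\sP_{u+sv}$ is continuous at $s=0$.
\item Under $\sP_u$, the field $\xi(n\,\cdot)-\sE[\xi(n\,\cdot)]$ converges in law
to $\sigma_0\,\GFF\circ\fL$, with $\sigma_0>0$ and $\fL$ linear and invertible.
Moreover $\Var\xi(z)=\frac{\sigma_0^2}\pi\log(2+|z|)+O(1)$, and the fourth
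cumulant of $\xi(z)$ is bounded.
\end{enumerate}
\end{maintheorem}

\begin{remark}\label{rem:gmt}
This is the one deep result we use, and we quote it in the generality in which it
is proved. The theorems of \cite{GMT20} are announced for finite-range
interactions, on the square lattice (one vanishing weight gives lozenges). Their
proof begins by rewriting the interaction as a hard-core gas of dimer patterns
\cite[Prop.~1]{GMT20}, whose activities $c(\gamma)$ have unbounded range and are
exponentially small in $|\gamma|$. From then on only this bound is used. The
correlations are obtained as uniformly convergent series, analytic in the
activities, which gives the continuity in~(i). This scope of the proof is also
noted in \cite[\S1.1, \S8.5]{LL24}. The Gaussian limit is derived in
\cite[\S7]{GMT17}; for nonzero tilt see also \cite[\S6]{GRT23}.

Our interactions produce a gas of exactly this form. Discard the patterns of size
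at least $L/10$, which changes $W_u$ by $o(1)$. Expand
$e^{W_u}=\prod_{\gamma\subset\varphi}(1+(e^{u(\gamma)}-1))$ and merge the chosen
patterns that overlap. The resulting activities are analytic in $u$, and for large
$\kappa$,
\[
|c(\gamma)|\le e^{-\kappa|\gamma|/2}\prod_{\gamma'\subset\gamma}
\big(1+2e^{-\kappa|\gamma'|/2}\big)\le e^{-(\kappa/2-1)|\gamma|}\,.
\]
\end{remark}

The boundary condition \eqref{eq:bc} differs from the setting of
Theorem~\ref{thm:gmt}: it fixes the lozenge counts, and its torus
$\R^2/\Upsilon\Lambda_N$ is skew. For a rank-two lattice $\Lambda\subset\Z^3$, let
$\Omega(\Lambda)$ be the set of tilings whose lift is $\Lambda$-invariant, and let
$\nu_{\Lambda,u}$ be the law on $\Omega(\Lambda)$ proportional to $e^{W_u}$.

\begin{maintheorem}\label{thm:micro}
There is $\kappa_1=\kappa_1(\theta)$ such that, if $\|u\|_{\kappa_1}\le1$, then
$\nu_{\Lambda_N,u}\to\sP_{u^*}$ weakly for some $u^*$ with $\|u^*\|_\kappa<1$.
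Under $\sP_{u^*}$, each lozenge of type $i$ has probability $p_i$.
\end{maintheorem}

\subsection{Proof ideas}
The overall plan, to compare $h$ with a tiling and apply Theorem~\ref{thm:gmt} to
that tiling, is from \cite{LL24}. We carry it out with $\varphi_h$ itself.

\subsubsection{The closest tiling is weakly interacting
\textup{(\S\ref{sec:polymer})}}
Given $\varphi_h=\varphi$, the surface $h$ would be a dilute gas of bubbles on
$\varphi$, were it not for the condition that no tiling fits $h$ better. Near a
bubble with $m$ faces, this condition seems to involve a ball of radius of order
$m$, so of order $m^2$ lozenges. The key observation is that it can be tested on
only $O(m)$ of them (Lemma~\ref{lem:support}). Its M\"obius transform therefore
lives on sets of size $O(m)$, and the usual cluster expansion converges.

\subsubsection{From the tiling back to $h$ \textup{(\S\ref{sec:conclude})}}
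The difference $h-\varphi_h$ is stationary, so test functions of integral zero
kill it by the ergodic theorem. The two height functions of $\varphi_h$ measure
the same volume, as observed in \cite[\S7]{LL24}; we compare them by a
second-moment bound. The conditioning at the root is removed by an argument of
Eagleson \cite{Eag76}.

\subsubsection{Fixing the slope \textup{(\S\ref{sec:micro})}}
As in \cite[\S8.6]{LL24}, the lozenge weights must be tuned to the slope. We do
this by minimizing a convex function, and conclude by the classical principle that
a differentiable pressure forces equivalence of ensembles \cite{Lan73}. The only
estimate needed is a gluing argument in the spirit of \cite{CKP01,She05}.

\subsection{Open problems}
The potential is used once, in Lemma~\ref{lem:energy}, but there it is essential.
Our argument therefore gives neither the case $\lambda=0$ of \cite{LL26b} nor a
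threshold $\beta_0$ uniform over all $\ff$. It would be interesting to know whether
these, too, follow from uniformly weak dimer interactions.

\section{Polymer expansion around the closest tiling}\label{sec:polymer}

In this section $N$ is large, all objects are taken modulo $\Lambda_N$, and height
functions satisfy \eqref{eq:bc} but are not rooted. Sums over $x$ run over one
period, and $C$ denotes constants depending only on $\theta$. Fix a tiling
$\varphi$ and a source $t:\Z^2/N\Z^2\to\C$ with
$\sum_x|\operatorname{Re}t_x|\le1$. Define
\[
w_t(h)=\exp\Big[-\beta(|h|-|\varphi|)-\lambda\sum_S\ff(S)
+\sum_xt_x\big(h(x)-\varphi(x)\big)\Big]\,,\qquad
Z_t(\varphi)=\sum_{h:\,\varphi_h=\varphi}w_t(h)\,,
\]
where $S$ runs over the edge-connected components of $\varphi\setminus h$. Our
goal is the following.

\begin{theorem}\label{thm:weak}
For every $\kappa_1>0$ there is $K=K(\theta,\kappa_1)$ such that, if
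\eqref{eq:KM} holds and $\beta\ge3KM$, then
\[
Z_t(\varphi)=\exp\sum_{\gamma\subset\varphi\ \mathrm{connected}}u_t(\gamma)\,,
\qquad |u_t(\gamma)|\le e^{-\kappa_1|\gamma|}\,.
\]
The number $u_t(\gamma)$ is determined by $\gamma$ and the values of $t$ at the
sites of its horizontal faces, by a rule that commutes with translations and, for
$|\gamma|<N/10$, does not involve $N$. It is real for $t=0$.
\end{theorem}

\subsection{Preliminaries and setup}\label{sec:setup}
Let $A_g$ be the set of cubes below a height function $g$. A face $a$ normal to
$e_i$ separates two cubes $a^-$ and $a^+=a^-+e_i$. Call $a\in g$ \emph{reversed}
if $a^+\in A_g$, and let $r(g)$ count such faces. Tilings are characterized by
$r=0$. Since \eqref{eq:bc} prescribes the total drop along each row and column,
\begin{equation}\label{eq:area}
|g|=|\varphi|+2r(g)\,,\qquad|g\xor\varphi|=2|\varphi\setminus g|+2r(g)\,.
\end{equation}
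For a tiling $\psi$, we have
$\ind\{a\in\psi\}=\ind\{a^-\in A_\psi\}-\ind\{a^+\in A_\psi\}$, which is linear in
the indicator of $A_\psi$. Hence
$G_h(\psi):=\big(|h\cap\psi|,\sum_x\psi(x)\big)\in\Z^2$ is \emph{modular} on
tilings:
\begin{equation}\label{eq:modular}
G_h(\psi\vee\psi')+G_h(\psi\wedge\psi')=G_h(\psi)+G_h(\psi')\,.
\end{equation}
Finitely many tilings share a face with $h$, and by \eqref{eq:modular} the
maximizers of $|h\cap\psi|$ are closed under $\vee$ (this is
\cite[Prop.~4.1]{LL24}). So $\varphi_h$ exists, and it is the unique maximizer of
$G_h$ in the lexicographic order, which we use from now on. A \emph{rival} for $h$
is a tiling $\psi$ with $G_h(\psi)>G_h(\varphi)$. Thus $\varphi_h=\varphi$ if and
only if $h$ has no rival.

The \emph{pillars} of $g$ are the closed boxes over the sites $x$ with
$g(x)\ne\varphi(x)$, between the heights $\varphi(x)$ and $g(x)$. Their cubes make
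up $A_g\xor A_\varphi$, so a face lies in $g\xor\varphi$ exactly when one of its
two cubes is in a pillar and the other is not. The \emph{trace} of a pillar is the
set of faces of $\varphi$ that intersect it, and $T(g)$ is the union of the traces
of the pillars of $g$. In particular $\varphi\setminus g\subset T(g)$.

\begin{lemma}\label{lem:pillar}\leavevmode
\begin{enumerate}[(i)]
\item The trace of a pillar is connected, and contains the horizontal face of
$\varphi$ at its site.
\item If two pillars, possibly of different height functions, intersect, then so
do their traces.
\item If a tiling $\varphi'$ contains the trace of a pillar $R$, then $R$ is a
pillar on $\varphi'$ with the same trace.
\item $|T(g)|\le C|g\xor\varphi|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a pillar $R$ rising above $\varphi$; the other case is symmetric. Then
$R\cap\varphi$ is the intersection of $R$ with the closed solid below $\varphi$.
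It contains the base of $R$ and is stable under moving down within $R$. So it is
connected, which gives (i). Moreover, moving a point of a pillar vertically to the
nearest point of $\varphi$ keeps it in that pillar, which gives (ii).

For (iii), the faces of $\varphi$ through a point $y\in R\cap\varphi$ belong to
$\varphi'$, and they project onto a neighborhood of $\Upsilon y$. As $\Upsilon$ is
injective on $\varphi'$, the two surfaces coincide near $y$. Hence $R\cap\varphi$
is open and closed in the connected set $R\cap\varphi'$, so the two are equal and
the traces agree.

For (iv), each face of $T(g)$ has a vertex $y$ in a pillar. If one of the eight
cubes at $y$ lies in no pillar, then $y$ is on a face of $g\xor\varphi$. Otherwise
the faces of $\varphi$ at $y$ are reversed faces of $g$. Now use \eqref{eq:area}.
\end{proof}

\subsection{Restricted partition functions}
For $D\subset\varphi$, define
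\[
\chi_h(D)=\ind\{T(h)\subset D\text{, and no rival $\psi$ for $h$ has }
T(\psi)\subset D\}\,,\qquad Z_t(D)=\sum_hw_t(h)\chi_h(D)\,.
\]
This agrees with the earlier definition for $D=\varphi$, and $Z_t(\emptyset)=1$.
The sums converge absolutely, by \eqref{eq:count} below.

\begin{lemma}[Locality]\label{lem:local}
If no face of $D_1$ touches a face of $D_2$, then
$Z_t(D_1\cup D_2)=Z_t(D_1)Z_t(D_2)$. Moreover, $Z_t(D)$ is determined by $D$ and
the values of $t$ at the sites of its horizontal faces, by a rule that commutes
with translations and, for $|D|<N/10$, does not involve $N$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pillar}(i), the formula $g-\varphi=(g_1-\varphi)+(g_2-\varphi)$
is a bijection between the $g$ with $T(g)\subset D_1\cup D_2$ and the pairs
$(g_1,g_2)$ with $T(g_j)\subset D_j$. By Lemma~\ref{lem:pillar}(ii), no face
borders both a pillar with trace in $D_1$ and one with trace in $D_2$. Now $r(g)$
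and $|h\cap\psi|-|h\cap\varphi|$ are sums over faces, and the term of a face
depends only on its two cubes and vanishes unless one of them is in a pillar.
Therefore $r(g)=r(g_1)+r(g_2)$, so $\psi$ is a tiling if and only if
$\psi_1,\psi_2$ are, and
\[
G_h(\psi)-G_h(\varphi)=\sum_{j=1,2}\big[G_{h_j}(\psi_j)-G_{h_j}(\varphi)\big]\,.
\]
So $h$ has a rival with trace in $D_1\cup D_2$ if and only if some $h_j$ has one
with trace in $D_j$. Also, $\varphi\setminus h$ is the union of the sets
$\varphi\setminus h_j\subset D_j$. Both $\chi_h$ and $w_t(h)$ thus factorize.

By Lemma~\ref{lem:pillar}(iii), the pillars with trace in $D$ are the same for all
tilings containing $D$. For a cube in such a pillar, $D$ tells us which of its
faces are in $\varphi$, and hence on which side of $\varphi$ its neighbors lie.
This determines all of the above quantities. Finally, if $D$ is connected and
$|D|<N/10$, then $D$ and these pillars lift to $\R^3$ without touching their
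$\Lambda_N$-translates, so the same argument compares tilings with different
periods.
\end{proof}

\subsection{Energy and support bounds}

\begin{lemma}[Energy]\label{lem:energy}
Suppose that $\chi_h(D)=1$ for some $D$. Then $h\cap\varphi\ne\emptyset$, and if
\eqref{eq:KM} holds and $\beta\ge3KM$, then $w_0(h)\le e^{-K|h\xor\varphi|/2}$.
\end{lemma}
\begin{proof}
No rival has its trace in $T(h)$. If $h\cap\varphi$ were empty, then $T(h)=\varphi$
and any tiling sharing a face with $h$ would be such a rival.

We claim that $\varphi\setminus h$ has at most $5r(h)$ edge-connected components.
Split each of $A_h\setminus A_\varphi$ and $A_\varphi\setminus A_h$ into
components, two cubes being adjacent when they share a face. Let $B$ be a
component of the first set; the second is symmetric. Suppose no reversed face $a$
of $h$ has $a^+\in B$. Then $c-e_i\in A_h$, and hence $c-e_i\in A_\varphi\cup B$,
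for all $c\in B$ and all $i$. So $A_\varphi\cup B$ is the set of cubes below a
tiling $\psi$. Every face of $\psi\setminus\varphi$ is in $h$, and no face of
$\varphi\setminus\psi$ is. Thus $\psi$ is a rival with $T(\psi)\subset T(h)$, a
contradiction. Each reversed face serves at most one component of each set, so
there are at most $2r(h)$ components in all.

Next, the floor $\{a\in\varphi:a^+\in B\}$ of $B$ is edge-connected. Indeed, the
floor of one pillar consists of its base and the vertical strips of $\varphi$
rising from the base along its sides. If two pillars share a face, then the whole
wall of $\varphi$ between their bases lies in the floor. So the union of all the
floors has at most $2r(h)$ edge-connected components. We obtain
$\varphi\setminus h$ from this union by deleting the faces with both cubes in
pillars, and these are reversed faces of $h$. A face has four neighbors in
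$\varphi$, so each deletion adds at most three components. This proves the claim.

Writing $r=r(h)$, we conclude from \eqref{eq:KM} and \eqref{eq:area} that
\[
-\log w_0(h)\ge2\beta r+K|\varphi\setminus h|-5KMr\ge K\big(|\varphi\setminus h|+r\big)
=\tfrac K2|h\xor\varphi|\,.\qedhere
\]
\end{proof}

\begin{lemma}[Support]\label{lem:support}
If $h\cap\varphi\ne\emptyset$, there is a set $D_h\subset\varphi$ with
$|D_h|\le C|h\xor\varphi|$ such that $\chi_h(D)=\chi_h(D\cap D_h)$ for all $D$.
\end{lemma}
\begin{proof}
Let $\psi^+$ maximize $G_h$ over the tilings $\psi\ge\varphi$, and let $\psi^-$
maximize it over the tilings $\psi\le\varphi$. These exist, since $\varphi$ shares
a face with $h$ and only finitely many tilings do. Set
\[D_h=T(h)\cup T(\psi^+)\cup T(\psi^-)\,.\]
As $|h\cap\psi^\pm|\ge|h\cap\varphi|$, we have
$|h\xor\psi^\pm|\le|h\xor\varphi|$, whence
$|\psi^\pm\xor\varphi|\le2|h\xor\varphi|$. Lemma~\ref{lem:pillar}(iv) now bounds
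$|D_h|$.

It remains to show that if a rival $\psi$ has its trace in $D$, then some rival has
its trace in $D\cap D_h$. By \eqref{eq:modular}, one of $\psi\vee\varphi$ and
$\psi\wedge\varphi$ is a rival, so we may assume that $\psi\ge\varphi$, the other
case being symmetric. Then
\[
G_h(\psi\wedge\psi^+)=G_h(\psi)+\big[G_h(\psi^+)-G_h(\psi\vee\psi^+)\big]
\ge G_h(\psi)>G_h(\varphi)\,.
\]
So $\psi\wedge\psi^+$ is a rival, and its trace lies in $T(\psi)\cap T(\psi^+)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weak}}
Fix a connected $\gamma\subset\varphi$, and let $h$ satisfy $\chi_h(D)=1$ for some
$D\subset\gamma$. Put $m=|h\xor\varphi|$. The surface $h$ is connected and shares a
face with $\varphi$, so each connected component of $h\setminus\varphi$ touches a
face of $h\cap\varphi$. That face meets a pillar, so it lies in
$T(h)\subset\gamma$. Hence $\gamma\cup(h\setminus\varphi)$ is a connected set of at
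most $|\gamma|+m$ faces. It determines $h$, so there are at most
$e^{C(|\gamma|+m)}$ such $h$ for each $m$. It also contains the horizontal faces of
$h$ and $\varphi$ at every site where they differ. Since the linear form
$y_3+N^{-1}\sum_{i=1,2}\lfloor\theta_iN\rfloor y_i$ is well defined modulo
$\Lambda_N$ and varies by at most $C$ on a face, we get
$|h(x)-\varphi(x)|\le C(|\gamma|+m)$ for all $x$. By Lemma~\ref{lem:energy}, the
sum over these $h$ satisfies
\begin{equation}\label{eq:count}
\sum_{h:\,|h\xor\varphi|=m}|w_t(h)|\le e^{C(|\gamma|+m)-Km/2}\,.
\end{equation}

Now take the M\"obius transform
\[
\zeta_t(\gamma)=\sum_{D\subset\gamma}(-1)^{|\gamma\setminus D|}Z_t(D)
=\sum_hw_t(h)\sum_{D\subset\gamma}(-1)^{|\gamma\setminus D|}\chi_h(D)\,.
\]
The inner sum is at most $2^{|\gamma|}$ in absolute value. It vanishes unless
$\gamma\subset D_h$, because by Lemma~\ref{lem:support}, adding or removing a face
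of $\gamma\setminus D_h$ does not change $\chi_h(D)$. So only the terms with
$m\ge|\gamma|/C$ contribute, and \eqref{eq:count} gives, for large $K$,
\begin{equation}\label{eq:zeta}
|\zeta_t(\gamma)|\le e^{-(K/C-C)|\gamma|}\,.
\end{equation}
The same formula defines $\zeta_t(D)$ for any $D\subset\varphi$, and by
Lemma~\ref{lem:local} it is multiplicative over connected components. M\"obius
inversion therefore yields
\[
Z_t(\varphi)=\sum_{D\subset\varphi}\ \prod_{\gamma\text{ component of }D}
\zeta_t(\gamma)\,.
\]
This is a gas of polymers, two of which are incompatible ($\gamma\nsim\gamma'$)
when they touch. For large $K$, \eqref{eq:zeta} gives
$\sum_{\gamma'\nsim\gamma}|\zeta_t(\gamma')|e^{(1+\kappa_1)|\gamma'|}\le|\gamma|$.
Under this condition, the theorem of Koteck\'y and Preiss \cite{KP86} states that
$Z_t(\varphi)=\exp\sum_{\mathcal C}\Phi(\mathcal C)$. Here $\mathcal C$ runs over
the sets of polymers with a connected incompatibility graph, $\Phi(\mathcal C)$
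depends only on this graph and on the activities in $\mathcal C$ (and is real when
they are), and
\[
\sum_{\mathcal C\nsim\gamma}|\Phi(\mathcal C)|\,
e^{\kappa_1\sum_{\gamma'\in\mathcal C}|\gamma'|}\le|\gamma|\,.
\]
Let $u_t(\gamma)$ be the sum of $\Phi(\mathcal C)$ over the $\mathcal C$ whose union
is $\gamma$. The last bound, applied to a single face, gives
$|u_t(\gamma)|\le e^{-\kappa_1|\gamma|}$. The remaining assertions follow from
Lemma~\ref{lem:local}.\qed

\section{Concluding Theorem \ref{thm:main} and Corollary \ref{cor:var} modulo
Theorem \ref{thm:micro}}\label{sec:conclude}

Take $\kappa_1$ from Theorem~\ref{thm:micro}, increased if necessary so that
$\sum_{\gamma\ni a}e^{-(\kappa_1-1)|\gamma|}\le1$, the sum being over the connected
sets of faces containing a given face $a$. Take $K$ from Theorem~\ref{thm:weak} and
$\beta\ge3KM$. A pattern $\gamma$ determines its lift up to translation. Let
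$u(\gamma)$ be the common value of $u_0$ on this lift over all $N>10|\gamma|$ for
which it occurs in a tiling satisfying \eqref{eq:bc}, and let $u(\gamma)=0$ if
there is no such $N$. Then $\|u\|_{\kappa_1}\le1$. Write $\sP=\sP_{u^*}$ for the
limit given by Theorem~\ref{thm:micro}, and $\sE$ for its expectation.

We now write $\varphi=\varphi_h$, and shift the pair $(h,\varphi)$ vertically so
that $\varphi(o)=0$. Let $E$ be the event that a tiling contains the lozenge
$\Upsilon([0,1]^2\times\{0\})$, so that $\sP(E)=p_3$.

\begin{proposition}\label{prop:limit}
Under $\P_N$, the pair $(h,\varphi)$ converges weakly as $N\to\infty$. In the
limit, $\varphi$ has law $\sP(\,\cdot\mid E)$, the field $(\nabla\varphi,h-\varphi)$
is stationary under $\Z^2$, and $\E\,e^{|h(x)-\varphi(x)|}<\infty$.
\end{proposition}
\begin{proof}
The tilings with $\varphi(o)=0$ are the lifts of the elements of
$\Omega(\Lambda_N)\cap E$. The weight of $\varphi$ is proportional to
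$Z_0(\varphi)=\exp[W_u(\varphi)+O(N^2e^{-N/10})]$, by Theorem~\ref{thm:weak}. So its
law is within $o(1)$ of $\nu_{\Lambda_N,u}(\,\cdot\mid E)$ in total variation, and
converges to $\sP(\,\cdot\mid E)$. Each event $\{\varphi(x)=k\}$ is local in the
lozenge tiling. Each $\varphi(x)$ is tight, since $\varphi(x)-\varphi(x+e_i)$ is
nonnegative with mean at most $\theta_i$. Hence $\varphi$ also converges as a
height function on $\Z^2$.

For $t$ supported on a fixed finite set $X$, with
$\sum|\operatorname{Re}t_x|\le1$,
\[
\E_N\Big[e^{\sum_xt_x(h(x)-\varphi(x))}\,\Big|\,\varphi\Big]
=\exp\sum_{\gamma\subset\varphi}\big[u_t(\gamma)-u_0(\gamma)\big]\,.
\]
Only the $\gamma$ containing a horizontal face over $X$ contribute. The sum is
therefore bounded by $2|X|$, and up to an error of $2|X|e^{-R}$ it is a function of
the heights of $\varphi$ within distance $O(R)$ of $X$, the same function for all
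large $N$. Taking $t=\pm\ind_{\{x\}}$ gives a uniform exponential moment, hence
tightness. Taking $t$ imaginary shows that the joint characteristic function of
$(\varphi,h-\varphi)$ on $X$ converges. Stationarity is inherited from the torus.
\end{proof}

This proves Theorem~\ref{thm:main}(a). From now on $\E$ refers to the limit. By
\eqref{eq:xi} and Theorem~\ref{thm:micro}, the field $\xi$ is centered under $\sP$,
so Theorem~\ref{thm:gmt}(ii) gives
\begin{equation}\label{eq:moments}
\|\xi(z)-\xi(z')\|_{L^4(\sP)}\le C\sqrt{\log(2+|z-z'|)}\,.
\end{equation}
Such a bound also holds under $\sP(\,\cdot\mid E)$. Let $E_b$ be the translate of
$E$ by $b\in\T$. By \eqref{eq:xi},
\begin{equation}\label{eq:average}
\frac1k\sum_{j=1}^k\ind_{E_{j\Upsilon e_3}}=p_3-\frac{\xi(k\Upsilon e_3)}k
\ \longrightarrow\ p_3\qquad\text{in $L^2(\sP)$ as $k\to\infty$}\,.
\end{equation}
Fix a test function $f$, and set $Y_n=\langle\xi(n\,\cdot),f\rangle$.

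\begin{lemma}\label{lem:palm}
Under $\sP(\,\cdot\mid E)$, the variable $Y_n$ converges in law to
$\sigma_0\langle\GFF\circ\fL,f\rangle$.
\end{lemma}
\begin{proof}
Translating by $b\in\T$ turns $Y_n$ into $\int\xi(nz)f(z-b/n)\d z$, as $\int f=0$.
By \eqref{eq:moments}, this differs from $Y_n$ by $O_b(n^{-1}\sqrt{\log n})$ in
$L^2$. So for real $s$, we have
$\sE[e^{isY_n}\ind_E]=\sE[e^{isY_n}\ind_{E_b}]+o(1)$. Average over $b$ as in
\eqref{eq:average}, and let $n\to\infty$ and then $k\to\infty$. This gives
$\sE[e^{isY_n}\mid E]=\sE[e^{isY_n}]+o(1)$, and Theorem~\ref{thm:gmt}(ii) applies.
\end{proof}

\begin{lemma}\label{lem:projection}
With $\bar\varphi(z)=\varphi(z)+\theta\cdot z$, one has
$\E\big|\langle\bar\varphi(n\,\cdot),f\rangle-Y_n/p_3\big|=O(n^{-1}\log^2n)$.
\end{lemma}
\begin{proof}
For $y\in\R^3$, let $\rho(y)=\ind\{y\text{ is below }\varphi\}-\ind\{\ell(y)\le0\}$.
Use the coordinates $z=\Upsilon y$ and $s=\ell(y)$, in which
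$\mathrm dz\d s=p_3\d y$ and $(y_1,y_2)=z+(s,s)$. Integrating $\rho$ along vertical
lines, and then along lines parallel to $\one$, gives
\[
\langle\bar\varphi(n\,\cdot),f\rangle=\frac1{n^2}\int\rho(y)\,
f\Big(\frac{z+(s,s)}n\Big)\d y\,,\qquad
\frac{Y_n}{p_3}=\frac1{n^2}\int\rho(y)\,f\Big(\frac zn\Big)\d y\,.
\]
For each $s$, the two values of $f$ differ by $O(1\wedge|s|/n)$. Both vanish
outside a set of $z$ of area $O(n^2)$, on which $|z|=O(n+|s|)$. Also,
$\rho(y)\ne0$ forces $|\xi(z)|\ge|s|$. By \eqref{eq:moments} and Chebyshev's
inequality, the expected absolute difference is at most a constant times
\[
\int_\R\Big(1\wedge\frac{|s|}n\Big)\Big(1\wedge\frac{\log(n+|s|)}{s^2}\Big)\d s
=O\Big(\frac{\log^2n}n\Big)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The gradient of $\varphi$ is stationary, and integrable by Fatou's lemma, so
$\E\varphi(x)=-\theta'\cdot x$ on $\Z^2$ for some $\theta'$. On $\R^2$ this holds
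up to a bounded $\Z^2$-periodic term, whose pairing with $f$ tends to $0$ after
rescaling. By Lemma~\ref{lem:projection} and \eqref{eq:moments},
$n(\theta-\theta')\cdot\int zf(z)\d z=O(\sqrt{\log n})$ for every $f$. Hence
$\theta'=\theta$, and $\langle\E\bar\varphi(n\,\cdot),f\rangle\to0$.

The field $h-\varphi$ is stationary and integrable. By the mean ergodic theorem,
its averages over $nQ$ converge in $L^1$ to the same random variable for every
square $Q$. Approximating $f$ uniformly by step functions, and using $\int f=0$, we
get $\langle(h-\varphi)(n\,\cdot),f\rangle\to0$ in $L^1$. Constants pair to zero
with $f$, so the choice of root is immaterial, and
\[
\langle h(n\,\cdot)-\E[h(n\,\cdot)],f\rangle-Y_n/p_3\to0\qquad\text{in }L^1\,.
\]
Lemma~\ref{lem:palm} gives the result with $\sigma=\sigma_0/p_3$. Joint convergence
for several test functions follows by linearity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:var}]
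Let $s=p_3(\varphi(x)+\theta\cdot x)$, which is centered. The point
$(x,\varphi(x))$ lies on the surface, so $s=\xi(x-(s,s))$. Put
$H=\sup_{s'}|\xi(x-(s',s'))-\xi(x)|/(1+|s'|)^{1/2}$. Since $\xi$ is Lipschitz,
summing fourth moments over integer $s'$ via \eqref{eq:moments} gives
$\E H^4\le C$. From $|s-\xi(x)|\le H(1+|s|)^{1/2}$ we get
$|s|\le2|\xi(x)|+H^2+1$, and then $\E(s-\xi(x))^2=O(\sqrt{\log|x|})$.

Next, translation invariance and \eqref{eq:moments} give
$\sE[\xi(x)^2\ind_E]=\sE[\xi(x)^2\ind_{E_b}]+O_b(\sqrt{\log|x|})$. Averaging as in
\eqref{eq:average} and applying Cauchy--Schwarz, we find that
$\E\xi(x)^2\sim\sE\xi(x)^2\sim\frac{\sigma_0^2}\pi\log|x|$. As $h-\varphi$ is
bounded in $L^2$, the corollary follows.
\end{proof}

\section{Equivalence of ensembles: proof of Theorem \ref{thm:micro}}
\label{sec:micro}

We may increase $\kappa$ so that $\sum_{\gamma\ni a}e^{-(\kappa-1)|\gamma|}\le1$.
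For $\|u\|_\kappa\le1$, the energy $W_u$ is then a sum over lozenges $a$ of the
terms $\sum_{\gamma\ni a}u(\gamma)/|\gamma|$. Each term is bounded, and changes by
$O(e^{-cR})$ when the tiling is modified beyond distance $R$ from $a$. Let
$|\Lambda|=|\T/\Upsilon\Lambda|$ be the number of lozenges per period, and let
\[
F(\Lambda,u)=\frac1{|\Lambda|}\log\sum_{\varphi\in\Omega(\Lambda)}e^{W_u(\varphi)}\,.
\]
Call a sequence of lattices $\Lambda_n\subset\Z^3$, indexed by an infinite set of
integers, \emph{admissible} if they have bases which, divided by $n$, converge to a
basis of the plane $\{\ell=0\}$. The sequence $(\Lambda_N)$ of \eqref{eq:bc} is
admissible. For large $n$, the set $\Omega(\Lambda_n)$ is nonempty (take the cubes
below the plane spanned by $\Lambda_n$), so $F(\Lambda_n,u)$ is bounded.

\subsection{The free energy at a fixed slope}

\begin{lemma}\label{lem:tension}
If $\|u\|_\kappa\le1$, then $F(\Lambda_n,u)$ converges along every admissible
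sequence, to a limit $F(u)$ that does not depend on the sequence.
\end{lemma}
\begin{proof}
Let $(\Lambda_n)$ and $(\Lambda'_m)$ be admissible. It suffices to prove that
$\liminf F(\Lambda'_m,u)\ge\limsup F(\Lambda_n,u)$. Fix a small $\eta>0$, then take
$n$ large, and then $m$ large. Let $P$ and $P'$ be the centered parallelograms
spanned by the projected bases of $\Lambda_n$ and $\Lambda'_m$.

There are $e^{O(n)}$ choices for the lozenges meeting $\partial P$. So some subset
$\Omega^0\subset\Omega(\Lambda_n)$, whose members agree on these lozenges, carries
a fraction $e^{-O(n)}$ of the partition function. Fill each cell of the grid
$\partial P+\Upsilon\Lambda_n$ according to an arbitrary member of $\Omega^0$. The
result is a tiling $\varphi$ of the plane. Along the grid, its height increments are
those of a $\Lambda_n$-invariant surface, so
\begin{equation}\label{eq:flat}
|\xi(z)|\le Cn+\delta_n|z|\,,\qquad\text{where }\delta_n\to0\,.
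\end{equation}

We now make $\varphi$ periodic under $\Lambda'_m$. Identify cubes with their
centers. Let $B$ be the set of cubes below $\varphi$ that project into
$(1-\eta)P'$, and let $A'$ be the down-set generated by $B+\Lambda'_m$. Let $\ell'$
be the linear form that vanishes on $\Lambda'_m$ and has $\ell'(\one)=1$; its
coefficients tend to $p$. It is bounded above on $A'$, so $A'$ defines a tiling
$\varphi'\in\Omega(\Lambda'_m)$.

We claim that $A'$ contains no cube $c$ that lies above $\varphi$ and projects into
$(1-\eta)P'$. Otherwise $y=c'+b-c$ has nonnegative coordinates for some $c'\in B$
and $b\in\Lambda'_m$, and $b\ne0$ because the cubes below $\varphi$ form a
down-set. Then $|\Upsilon y|\ge\eta m/C$, and hence $\ell'(y)\ge\eta m/C$. On the
other hand, $\ell'-\ell$ factors through $\Upsilon$, so \eqref{eq:flat} gives
\[\ell'(y)=\ell'(c')-\ell'(c)\le C(n+\delta_nm)+o(m)\,,\]
a contradiction.

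Thus $\varphi'$ agrees with $\varphi$ on the
$J=(1-O(\eta))|\Lambda'_m|/|\Lambda_n|$ cells contained in $(1-2\eta)P'$. Distinct
fillings $\varphi_1,\dots,\varphi_J\in\Omega^0$ of these cells give distinct
$\varphi'$, and $W_u(\varphi')=\sum_jW_u(\varphi_j)+O(nJ+\eta m^2)$. Summing over
the fillings gives $F(\Lambda'_m,u)\ge F(\Lambda_n,u)-O(\eta+1/n)$, as required.
\end{proof}

\subsection{Tuning the weights}
Let $\Pi_L(u)$ be $L^{-2}$ times the logarithm of the normalizer of $\sP_{L,u}$.
The derivative of $\Pi_L(u+sv)$ in $s$ is
$\sum_\gamma v(\gamma)\,\sP_{L,u+sv}(\gamma\subset\varphi)$, where $\gamma$ runs
over patterns up to translation. The sequence $\Pi_L(0)$ converges \cite{KOS06}. By
Theorem~\ref{thm:gmt}(i) and dominated convergence, $\Pi_L$ therefore converges on
$\{\|u\|_\kappa<1\}$, along even $L$, to a convex function $\Pi$, and
\begin{equation}\label{eq:derivative}
\frac{\mathrm d}{\mathrm ds}\Pi(u+sv)\Big|_{s=0}
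=\sum_\gamma v(\gamma)\,\sP_u(\gamma\subset\varphi)\,.
\end{equation}

Identify $\tau\in\R^3$ with the interaction that assigns $\tau_i$ to a single
lozenge of type $i$, and $0$ to larger patterns. On the disc
$\{\tau\cdot\one=0,\ |\tau|\le e^{-\kappa}/2\}$, consider the convex function
\[\Psi_u(\tau)=\Pi(u+\tau)-\tau\cdot p\,.\]
By \eqref{eq:derivative}, its critical points are the $\tau$ for which the lozenge
probabilities under $\sP_{u+\tau}$ equal $p$. For $u=0$ these probabilities are the
angles, divided by $\pi$, of the triangle with sides $e^{\tau_i}\sin\pi p_i$
\cite{Ken09,KOS06}. So $\tau=0$ is the only critical point of $\Psi_0$, and
$\Psi_0>\Psi_0(0)$ on the boundary of the disc. If $\|u\|_{\kappa_1}\le1$, then
$|\Psi_u-\Psi_0|\le Ce^{-\kappa_1}$. For large $\kappa_1$, it follows that $\Psi_u$
has an interior minimum $\tau$. Put $u^*=u+\tau$. Then $\|u^*\|_\kappa<1$, and the
lozenge probabilities under $\sP_{u^*}$ equal $p$.

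\subsection{Back to the tilted torus}
A tiling of $\R^2/L\T$ with lozenge counts $L^2q$ lifts to a surface invariant
under the lattice $\Lambda(L,q)$ generated by $L(e_1-q_1\one)$ and
$L(e_2-q_2\one)$, and conversely. There are $O(L^2)$ possible values of $q$. With
$\omega_i=\log\sin\pi p_i$, we thus have, for $\|u'\|_\kappa<1$,
\begin{equation}\label{eq:sectors}
\Pi_L(u')=\max_q\big[\,q\cdot\omega+F(\Lambda(L,q),u')\big]+o(1)\,.
\end{equation}
Let $q_L$ attain the maximum for $u'=u^*$. Using $q_L$ in \eqref{eq:sectors} for
$u'=u^*+\tau'$ shows that every limit point $q$ of $(q_L)$ satisfies
$\Pi(u^*+\tau')\ge\Pi(u^*)+\tau'\cdot q$ for all small $\tau'$. By
\eqref{eq:derivative}, $q=p$. Hence the sequence $\Lambda(L,q_L)$ is admissible.

Fix a pattern $\gamma_0$, and let $v$ be the indicator of its translates. By
\eqref{eq:sectors} and Lemma~\ref{lem:tension},
\[
p\cdot\omega+F(u^*+sv)\le\Pi(u^*+sv)\qquad
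\text{for small $|s|$, with equality at $s=0$}\,.
\]
The left side is convex in $s$, and the right side is differentiable. So the left
side is differentiable at $0$, with the same derivative
$\sP_{u^*}(\gamma_0\subset\varphi)$. By Lemma~\ref{lem:tension} again, the convex
functions $s\mapsto F(\Lambda_N,u^*+sv)$ converge to $F(u^*+sv)$, so their
derivatives at $0$ converge as well. Since $\nu_{\Lambda_N,u^*}$ is translation
invariant, this says that
\[
\nu_{\Lambda_N,u^*}(\gamma_0\subset\varphi)\to\sP_{u^*}(\gamma_0\subset\varphi)\,.
\]
Finally, $\nu_{\Lambda_N,u^*}=\nu_{\Lambda_N,u}$, as the lozenge counts are
constant on $\Omega(\Lambda_N)$. Every local event is a finite disjoint union of
events $\{\gamma_0\subset\varphi\}$, so $\nu_{\Lambda_N,u}\to\sP_{u^*}$.\qed

\begin{thebibliography}{99}

\bibitem{BW82} R.~Brandenberger and C.~E. Wayne.
Decay of correlations in surface models. \emph{J. Stat. Phys.} 27, 1982.

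\bibitem{CKP01} H.~Cohn, R.~Kenyon and J.~Propp.
A variational principle for domino tilings. \emph{J. Amer. Math. Soc.} 14, 2001.

\bibitem{Eag76} G.~K. Eagleson.
Some simple conditions for limit theorems to be mixing.
\emph{Theory Probab. Appl.} 21, 1976.

\bibitem{FS81} J.~Fr\"ohlich and T.~Spencer.
The Kosterlitz--Thouless transition in two-dimensional abelian spin systems and the
Coulomb gas. \emph{Comm. Math. Phys.} 81, 1981.

\bibitem{GMT17} A.~Giuliani, V.~Mastropietro and F.~L. Toninelli.
Height fluctuations in interacting dimers.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53, 2017.

\bibitem{GMT20} A.~Giuliani, V.~Mastropietro and F.~L. Toninelli.
Non-integrable dimers: universal fluctuations of tilted height profiles.
\emph{Comm. Math. Phys.} 377, 2020.

\bibitem{GRT23} A.~Giuliani, B.~Renzi and F.~L. Toninelli.
Weakly non-planar dimers. \emph{Probab. Math. Phys.} 4, 2023.

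\bibitem{Ken09} R.~Kenyon.
Lectures on dimers. In \emph{Statistical Mechanics}, IAS/Park City Math. Ser. 16, 2009.

\bibitem{KOS06} R.~Kenyon, A.~Okounkov and S.~Sheffield.
Dimers and amoebae. \emph{Ann. of Math.} 163, 2006.

\bibitem{KP86} R.~Koteck\'y and D.~Preiss.
Cluster expansion for abstract polymer models. \emph{Comm. Math. Phys.} 103, 1986.

\bibitem{Lan73} O.~E. Lanford.
Entropy and equilibrium states in classical statistical mechanics.
In \emph{Lecture Notes in Physics} 20, Springer, 1973.

\bibitem{LL24} B.~Laslier and E.~Lubetzky.
Tilted Solid-On-Solid is liquid: scaling limit of SOS with a potential on a slope.
arXiv:2409.08745.

\bibitem{LL26a} B.~Laslier and E.~Lubetzky.
Radius decay and boundary polymers: cluster expansion for long-range many-body
tilts. arXiv:2611.17193.

\bibitem{LL26b} B.~Laslier and E.~Lubetzky.
GFF for 3D Ising interfaces in three moves of Tetris. arXiv:2611.16943.

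\bibitem{She05} S.~Sheffield.
Random surfaces. \emph{Ast\'erisque} 304, 2005.

\end{thebibliography}
\end{document}
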